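# Higgs and Z boson production with jets via gluon fusion at high energy in the SM and the 2HDM

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive in closed form the top-loop amplitudes for $ZH$ production with partons, at transverse momenta large compared with all masses. The result holds for any number of gluons when one parton has negative helicity, and it includes all helicity amplitudes with zero or one jet. We use it to derive the dominance of the $2\to3$ matrix elements at high Higgs transverse momentum, which has so far been observed numerically. The ratio of the $ZHj$ and $ZH$ spectra tends to a mass-independent limit, which we compute at large $N$ for a parton luminosity falling as $\tau^{-N}$. In the gluon channel it exceeds $96\,\alpha_s$, grows as $\ln^2N$, and stays finite when the jet cut is removed. The cause is a zero of the Born amplitude at $90^\circ$ that persists to all orders in QCD. In the two-Higgs-doublet model the same ratio applies to $Zh^0$ and $ZH^0$, while for $ZA^0$ it vanishes at large $N$.

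## 1 Introduction

Higgs production with a $Z$ boson is one of the main channels for studying the decay $H\to b\bar b$ at the LHC. Its loop-induced component, $gg\to ZH$ [1], is especially important for boosted Higgs bosons [2] and is a leading source of theoretical uncertainty.

Hespel, Maltoni and Vryonidou [3] found that the $2\to3$ loop matrix elements overtake the $2\to2$ ones at high $p_T^H$. They observed that the excess is insensitive to the jet cut, and that it comes from events in which the Higgs boson recoils against the jet while the $Z$ is rather soft. They included the effect by merging the 0- and 1-jet samples.

The process is now known at NLO with full top-mass dependence [4–6], matched to parton showers [7] and combined with threshold resummation [8]. The NLO $K$-factor reaches about 20 at $p_T^H=1$ TeV [5], which places it among the "giant" $K$-factors of [9]. Ref. [5] attributes it qualitatively to an eikonal factor for soft $Z$ emission.

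In these calculations the $2\to3$ amplitudes are evaluated numerically. Analytic amplitudes exist for $HH$ plus three partons [10], but we know of none for the $ZHj$ top loop. Nor do we know of a derivation of the size of the excess or of its asymptotic behaviour.

In this work we obtain both in the high-energy limit. The main results are the all-multiplicity amplitude (2.10), the limiting ratios (2.18) and (2.22)–(2.24), and the bound (2.26). They are asymptotic statements, and do not replace the finite-mass predictions at LHC energies.

Section 2 treats the Standard Model (SM), first the amplitudes and then the ratio of the spectra. Section 3 treats the two-Higgs-doublet model (2HDM), and Section 4 concludes.

## 2 Gluon induced $ZH$ production at high energy in the SM

### 2.1 Calculation setup

We take all invariants much larger than $m_t^2$, $m_H^2$ and $m_Z^2$, keep $y_t=\sqrt2m_t/v$ fixed, and neglect the other Yukawa couplings. Transverse $Z$ bosons are then power suppressed, and the longitudinal one can be replaced by the Goldstone boson $G^0$ [11]. The interaction is
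$$-y_t(\varphi\,\bar t_Lt_R+\text{h.c.}),\qquad \varphi=(H+iG^0)/\sqrt2 .$$

We compute the terms of order $y_t^2$. As for $gg\to HH$ [12], soft and collinear loop momenta give only power corrections, so the loop may be taken massless. The other diagrams behave as follows.

- Those with one Yukawa vertex on the loop need a mass insertion and are power suppressed. These include $s$-channel $G^0$ exchange and $Z$ emission from a light-quark line.
- Those with an $s$-channel $Z$ and an axial coupling cancel within each quark doublet.
- Those with an $s$-channel $Z$ and a vector coupling need at least three gluons on the loop. In $gg\to ZHg$ they carry the colour factor $d^{abc}$ and do not interfere with our $f^{abc}$ amplitude. We omit them, since they can only increase the rate.

Chirality allows only $\varphi\varphi^*$ amplitudes in a massless loop. For boson momenta $a$ and $b$ this gives
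$$\mathcal M(Z_a,H_b)=\tfrac i2\left[\mathcal M(\varphi_a,\varphi_b^*)-\mathcal M(\varphi_b,\varphi_a^*)\right]. \tag{2.1}$$

In $gg\to ZH$ at $90^\circ$, exchanging $a$ and $b$ is a rotation by $\pi$ about the beam. The angular momentum along the beam is $0$ or $\pm2$, so this rotation leaves the amplitude unchanged, whereas (2.1) is odd. **The high-energy $2\to2$ amplitude therefore vanishes at $90^\circ$, to all orders in $\alpha_s$.**

To evaluate the loop we use the second-order form of the quark propagator [13]. Let $\Pi=iD$ and
$$\Delta=(\sigma\cdot\Pi)(\bar\sigma\cdot\Pi)=\Pi^2+\Sigma ,$$
where $\Sigma$ contains one chiral half of the field strength. Insert $(\sigma\cdot\Pi)^{-1}=\bar\sigma\cdot\Pi\,\Delta^{-1}$ and $(\bar\sigma\cdot\Pi)^{-1}=\Delta^{-1}\sigma\cdot\Pi$, and commute $\sigma\cdot\Pi$ through $\varphi$. This gives
$$\mathrm{Tr}\big[\varphi(\sigma\cdot\Pi)^{-1}\varphi^*(\bar\sigma\cdot\Pi)^{-1}\big]=\mathrm{Tr}\big[\varphi\varphi^*\Delta^{-1}\big]+\mathrm{Tr}\big[(i\sigma\cdot\partial\varphi)(\bar\sigma\cdot\Pi)\Delta^{-1}\varphi^*\Delta^{-1}\big]. \tag{2.2}$$
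There is no ultraviolet ambiguity, because no gauge-invariant operator of dimension four contains both $\varphi\varphi^*$ and gluons.

The first term of (2.2) depends only on $a+b$ and cancels in (2.1). Since $\partial^2\varphi=0$, the part of the second term without $\Sigma$ is $\mathrm{Tr}([\Pi^2,\varphi]\,\Pi^{-2}\varphi^*\Pi^{-2})$, which vanishes by cyclicity. Only terms containing $\Sigma$ remain.

### 2.2 Amplitudes with any number of gluons

All momenta are outgoing, $s_{ij}=\langle ij\rangle[ji]$ and $\mathrm{Tr}(T^aT^b)=\delta^{ab}$. We drop overall phases.

**Reduction to a scalar loop.** The amplitude is (2.2) evaluated on the tree-level gauge field of the external partons. Positive-helicity gluons generate a self-dual field, for which $\Sigma=0$ [14]. The all-plus $ZH$ amplitudes therefore vanish.

Now let gluon 1 have negative helicity, and take $|1\rangle$ as the reference spinor of gluons $2,\dots,n$. The self-dual field then obeys $\langle1|A=0$. The field strength of gluon 1 satisfies $D^{\alpha\dot\alpha}F_{\alpha\beta}=0$. A bare plane wave solves this equation, because $\langle1|\Pi$ annihilates $e^{ik_1x}$. Hence
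$$\Sigma=g_s|1\rangle\langle1|\,T^{c_1}e^{ik_1x},$$
and it is inserted exactly once.

With $\ell$ the loop momentum, the spinor trace becomes
$$\langle1|a\,\ell|1\rangle=\langle1a\rangle^2V_a,\qquad V_k=\frac{\langle1|\ell|k]}{\langle1k\rangle}. \tag{2.3}$$
Here $V_k$ is the vertex for the emission of a positive-helicity gauge boson from a scalar line. It follows that
$$\mathcal M=\frac{g_s^ny_t^2}{16\pi^2}\sum_{\mathrm{perm}(2,\dots,n)}\mathrm{Tr}(T^{c_1}\cdots T^{c_n})\,\mathcal A_n,\qquad \mathcal A_n=\tfrac12\big[B_n(Z,H)-B_n(H,Z)\big]. \tag{2.4}$$
The function $B_n(a,b)$ is $\langle1a\rangle^2$ times a colour-ordered massless scalar loop, with measure $d^D\ell/i\pi^{D/2}$. In this loop $a$ acts as a positive-helicity photon, and $b$ and $1$ are vertices equal to one.

**Trees.** The current of a scalar with one on-shell end $\ell$ and positive-helicity gluons $k_1,\dots,k_m$ is the like-helicity solution of the Berends–Giele recursion [14],
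$$J=\frac{\langle\ell\,1\rangle}{\langle\ell k_1\rangle\langle k_1k_2\rangle\cdots\langle k_m1\rangle}. \tag{2.5}$$
It has no pole in the off-shell momentum. Trees with two or more positive-helicity legs therefore vanish unless they contain $b$ or $1$.

Join two currents at the vertex $1$, or at the vertex $b$ and sum over its position. This gives, respectively,
$$t_1=\frac{\langle\ell_11\rangle\langle1\ell_2\rangle}{\langle\ell_1\,\cdot\rangle\cdots\langle\cdot\,\ell_2\rangle},\qquad t_b=\frac{\langle\ell_1\ell_2\rangle}{\langle\ell_1\,\cdot\rangle\cdots\langle\cdot\,\ell_2\rangle}. \tag{2.6}$$
The chains run over the coloured legs in order, including leg 1 in $t_1$. By the eikonal identity, adding the photon $a$ multiplies either tree by $E(\ell_1,a,\ell_2)$, where
$$E(i,a,j)=\frac{\langle ij\rangle}{\langle ia\rangle\langle aj\rangle}.$$

**Only finite box functions appear.** This follows in four steps.

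1. Two vertices carry no loop momentum, so an $m$-point integral has rank at most $m-2$. Such integrals are fixed by their four-dimensional cuts [15].
2. A non-zero double cut has the form $t_1t_bE$. Under $|\ell_1\rangle\to|\ell_1\rangle+\omega|\ell_2\rangle$ it falls at least as $1/\omega$. The bubble coefficients are given by the term at $\omega=\infty$ [16], so they vanish. Photons have the same effect in QED [17].
3. A corner containing neither $b$ nor $1$ must be a single positive-helicity leg. Two such corners cannot be adjacent, since their angle spinors would have to be proportional. This excludes three-mass triangles, and leaves only boxes with two opposite massless corners $p$ and $q$.
4. The remaining triangles and the divergent parts of the boxes are combinations of the functions $(-K^2)^{-\epsilon}/\epsilon^2$. The left side and the first term of (2.2) are loop induced and infrared finite, so the coefficient of each such function vanishes.

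Consider a box with corners $p,P,q,Q$, and put $s=(P+p)^2$ and $t=(P+q)^2$. Its finite part is $-2F_{pq}(P)/(st-P^2Q^2)$, where [15]
$$F_{pq}(P)=\sum_{M=P^2,Q^2}\Big[\mathrm{Li}_2\Big(1-\frac Ms\Big)+\mathrm{Li}_2\Big(1-\frac Mt\Big)\Big]-\mathrm{Li}_2\Big(1-\frac{P^2Q^2}{st}\Big)+\frac12\ln^2\frac st . \tag{2.7}$$
This function is symmetric under $P\leftrightarrow Q$, and is continued from the Euclidean region with $s_{ij}\to s_{ij}+i0$.

**Box coefficients.** Each coefficient is the average over the two solutions of the quadruple cut [18]. One solution gives zero. On the other, the cut momenta next to $p$ and $q$ have angle spinors proportional to $|p\rangle$ and $|q\rangle$, and
$$V_pV_q=\frac{\langle q|P|p]\langle p|P|q]}{\langle pq\rangle^2}=\frac{st-P^2Q^2}{\langle pq\rangle^2}. \tag{2.8}$$
Each box thus contributes $-F_{pq}\,\mathcal T/\langle pq\rangle^2$, where $\mathcal T$ is the product of the two remaining trees evaluated on $|p\rangle$ and $|q\rangle$.

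Define
$$\mathcal D=\langle12\rangle\langle23\rangle\cdots\langle n1\rangle,\qquad w_k=\frac{\langle1k\rangle}{\langle ak\rangle},\qquad w_{n+1}=w_1=0 . \tag{2.9}$$
The Schouten identity gives $\langle a1\rangle E(r,a,r+1)=w_r-w_{r+1}$. Eq. (2.6) then yields four cases, with $b$ always in the corner opposite to leg 1.

| Massless corners | Position of $a$ | $\mathcal D\,\mathcal T/\langle pq\rangle^2$ |
|---|---|---|
| gluons $p<q$ | in the corner of $b$ | $w_pw_q$ |
| gluons $p<q$ | in the corner of $1$ | $-w_pw_q$ |
| $a$ and gluon $q$ | between $r$ and $r+1$, with $r\ge q$ | $-w_q(w_r-w_{r+1})$ |
| $a$ and gluon $q$ | between $r$ and $r+1$, with $r<q$ | $w_q(w_r-w_{r+1})$ |

Write $K_{i,j}=k_i+\dots+k_j$, which is zero for $i>j$. Summing the four cases, we obtain
$$\boxed{\begin{aligned}B_n(a,b)=\frac{\langle1a\rangle^2}{\mathcal D}\Big\{&\sum_{2\le p<q\le n}w_pw_q\big[F_{pq}(b+K_{p+1,q-1})-F_{pq}(a+b+K_{p+1,q-1})\big]\\&+\sum_{q=2}^n\sum_{r=q}^nw_q(w_r-w_{r+1})F_{aq}(b+K_{q+1,r})\\&-\sum_{q=2}^n\sum_{r=1}^{q-1}w_q(w_r-w_{r+1})F_{aq}(b+K_{r+1,q-1})\Big\}.\end{aligned}} \tag{2.10}$$

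**A light-quark pair.** Let parton 1 instead be a negative-helicity quark, accompanied by a positive-helicity antiquark $\bar q$. The quark wave function is again a bare plane wave. The antiquark wave function is $\langle1|\Pi\,\psi/\langle1\bar q\rangle$, where $\psi$ is the scalar solution built from (2.5).

The source of $D^{\alpha\dot\alpha}F_{\alpha\beta}$ is the product of these two wave functions. The equation is therefore solved by $\Sigma\propto|1\rangle\langle1|\,e^{ik_1x}\psi/\langle1\bar q\rangle$. The vertex 1 now carries a massive momentum, but the derivation of (2.10) did not use its masslessness. Hence
$$\mathcal M=\frac{y_t^2}{16\pi^2}\sum g_s^{n+r+1}\frac{(T^AT^{j_1}\cdots T^{j_r})_{i\bar\imath}}{\langle1j_1\rangle\langle j_1j_2\rangle\cdots\langle j_r\bar q\rangle}\,\mathrm{Tr}(T^AT^{c_2}\cdots T^{c_n})\,\mathcal A_n . \tag{2.11}$$
The sum runs over all ordered distributions of the positive-helicity gluons between the open line and the loop.

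### 2.3 Parton level results

For a massless momentum $m$ we write $F_{pq}(m)=F(p,m,q)=f(s_{pm},s_{mq};s_{pmq})$, where
$$f(s,t;M)=\mathrm{Li}_2\Big(1-\frac Ms\Big)+\mathrm{Li}_2\Big(1-\frac Mt\Big)+\frac12\ln^2\frac st+\frac{\pi^2}6 .$$
The first two cases of (2.10) are
$$B_2=-2\frac{\langle1a\rangle^2}{\langle2a\rangle^2}F(a,b,2), \tag{2.12}$$
$$\begin{aligned}B_3=\frac{\langle1a\rangle^2}{\mathcal D}\Big\{&2w_2^2F(a,b,2)+2w_3^2F(a,b,3)+w_2w_3\big[F(2,b,3)-F(2,1,3)\\&+F(a,1,2)+F(a,1,3)-F(a,b,2)-F(a,b,3)\big]\Big\}.\end{aligned} \tag{2.13}$$
The $q\bar qg$ amplitude is $\mathcal A_2/\langle1\bar q\rangle$. Together with parity and crossing, these formulae give every amplitude for $ZH$ with zero or one jet.

For $gg\to ZH$ only opposite gluon helicities contribute. With $x=(1-\cos\theta)/2$,
$$|\mathcal A_2|=|h(x)-h(1-x)|,\qquad h(x)=\frac{x\,\ln x\,(\ln x+2\pi i)}{2(1-x)}. \tag{2.14}$$
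This is the high-energy limit of the known Born amplitude [1], and the dominance of these helicities is discussed in [19]. Near $90^\circ$,
$$\sum_{\rm hel}|\mathcal A_2|^2\simeq2\kappa\cos^2\theta,\qquad \kappa=|h'(\tfrac12)|^2=4\ln^22\,(1-\ln2)^2+4\pi^2(2\ln2-1)^2\simeq6.072 . \tag{2.15}$$

We will need three properties of the box function. Put $\bar z=1-z$ and $\chi=z\ln z+\bar z\ln\bar z$. Then
$$\begin{aligned}&\text{(a)}\quad F(p,m,q)\simeq\frac{s_{pq}\,\chi}{z\bar z\,s_{Km}}&&\text{for }p\to zK,\ q\to\bar zK,\\&\text{(b)}\quad F(p,m,q)\simeq\ln z\,\ln\frac{s_{Kq}}{s_{pm}}-\mathrm{Li}_2(\bar z)&&\text{for }m\to zK,\ p\to\bar zK,\\&\text{(c)}\quad f(s,zt;\bar zs)+f(t,\bar zs;zt)=f(s,t;0).\end{aligned} \tag{2.16}$$
Properties (b) and (c) follow from the inversion and reflection formulae for $\mathrm{Li}_2$. Property (a) follows from $f(s,t;s+t)=0$ and the first of the derivatives
$$\partial_Mf=\frac{\ln(M/s)}{s-M}+\frac{\ln(M/t)}{t-M},\qquad\partial_sf=\frac{\ln(M/s)}{M-s}+\frac{\ln(M/t)}s .$$

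The amplitudes pass four analytic checks.

- The symmetric combination $h(x)+h(1-x)$ reproduces the opposite-helicity $gg\to HH$ amplitude, including its normalisation (eqs. (2.2) and (2.8) of [12]).
- For soft $k_3$, $B_3\to E(2,3,1)B_2$.
- For $k_2\parallel k_3$, property (c) reduces the braces in (2.13) to $2w_2^2f(s,t;0)$, as collinear factorisation requires.
- The apparent poles at $\langle ak\rangle=0$ cancel. Property (a) turns the double pole into a phase, and the coefficient of the single pole vanishes by (c).

By the last check, the amplitudes grow at most as squared logarithms when a boson is soft or collinear to a parton.

### 2.4 Comparing the jet multiplicities: setup

Let $x_T=2p_T^H/\sqrt{\hat s}$, and require $p_T^j>\xi\,p_T^H$. We define
$$R_{ij}(N)=\frac{\int d\hat\sigma(ij\to ZHj)\,x_T^{2N}}{\int d\hat\sigma(gg\to ZH)\,x_T^{2N}} . \tag{2.17}$$
These are the Mellin moments that enter the hadronic spectrum. If the gluon luminosity falls as $\tau^{-N}$, then $R_{gg}$ is the ratio of the hadronic $p_T^H$ spectra. The other channels are weighted by their luminosity relative to $gg$.

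The regions where a boson is soft or collinear on the scale of the masses fill a fraction of order $m^2/p_T^2$ of phase space, and are at most logarithmically enhanced. For $N$ large enough that the moments converge, $R_{ij}$ therefore has a finite massless limit. **The excess does not grow as a power of $p_T/m_t$.**

We now take this limit first, and then $N\to\infty$ at fixed $\xi$. Set $\hat s=1$ and $\delta=s_{Zj}$, and let $c$ be the cosine of the Higgs scattering angle. Then
$$x_T^{2N}=(1-\delta)^{2N}(1-c^2)^N\simeq e^{-2N\delta-Nc^2}.$$
The Higgs boson is thus emitted near $90^\circ$, against a collinear $Z$–jet pair. Let $z$ be the momentum fraction of the $Z$ in this pair, and $\phi$ its azimuth about the pair axis.

The phase space factorises as
$$d\Phi_3=d\Phi_2\,\frac{d\delta\,dz}{16\pi^2}\,\frac{d\phi}{2\pi}.$$
Relative to the Born process, colour sums and averages supply a factor $2g_s^2C_{ij}$, with $C_{gg}=C_A$, $C_{qg}=C_F$ and $C_{q\bar q}=2C_F^2$.

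By (2.15), the average of the squared Born amplitude over $c$ is $\kappa/N$. The integral over $\delta$ gives $1/(2N)$. The two powers of $N$ cancel, and
$$R_{ij}=\frac{\alpha_sC_{ij}}{4\pi\kappa}\,W_{ij}+o(1),\qquad W_{ij}=\int_0^{1-\xi}dz\,\Big\langle\sum_{\rm hel}|\mathcal A|^2\Big\rangle_{\delta,\phi}. \tag{2.18}$$
In the average over $\delta$, the quantity $\ln(1/2\delta)$ has mean $L=\ln N+\gamma_E$ and variance $\pi^2/6$. The region $z<\sqrt\delta$, where the collinear expansion is not uniform, contributes $O(\sqrt\delta\ln^4\delta)$ and drops out.

### 2.5 Results for the ratio of the spectra

Let $i$ and $i'$ be the incoming partons and $j$ the outgoing one. In the limit, the invariants are
$$s_{ii'}=1,\quad s_{iH}=-\tfrac12,\quad s_{iZ}=-\tfrac z2,\quad s_{ij}=-\tfrac{\bar z}2,\quad s_{HZ}=z,\quad s_{Hj}=\bar z .$$
The functions that occur are
$$\begin{aligned}U&=F(H,Z,i)=f(z,-\tfrac z2;-\tfrac{\bar z}2),&V&=F(i,Z,i')=f(-\tfrac z2,-\tfrac z2;\bar z),\\X&=F(Z,H,i)=f(z,-\tfrac12;-\tfrac{\bar z}2),&T&=F(H,i,j)=f(-\tfrac12,-\tfrac{\bar z}2;-\tfrac z2).\end{aligned} \tag{2.19}$$
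A bar on a function denotes $z\leftrightarrow\bar z$.

**Gluon 1 outgoing (two helicity configurations).** The term $B_3(Z,H)$ vanishes with $\langle1Z\rangle^2$. In $B_3(H,Z)$ we have $w_3/w_2=-s_{2H}/s_{3H}=-1$ and $|\langle1H\rangle^2w_2^2/\mathcal D|=2\bar z$. Therefore
$$|\mathcal A_3|=\bar z\,\big|6U-2\bar U-V+\bar V\big| . \tag{2.20}$$

**Gluon 1 incoming (four configurations).** Let gluon 3 be the outgoing one. Choose spinors $|k\rangle\propto(1,\zeta_k)$ with
$$\zeta_1=1,\quad\zeta_2=-1,\quad\zeta_H=\infty,\quad\zeta_Z=k_\perp/z,\quad\zeta_3=-k_\perp/\bar z,$$
where $k_\perp=\sqrt{z\bar z\delta}\,e^{i\phi}$. Then $\langle1a\rangle^2w_pw_q/\mathcal D=-\Omega_p\Omega_q/(2\bar z)$. For $a=H$ we have $(\Omega_2,\Omega_3)=(2,1)$, and for $a=Z$ we have $(\Omega_2,\Omega_3)=(-2,-z\bar z/k_\perp)$.

For $a=H$, the function $F(H,Z,3)$ cancels. Property (c) gives $F(H,1,2)-F(2,1,3)=X$, and property (b) gives $F(2,Z,3)=\Phi$, with
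$$\Phi=\ln z\Big(\ln\frac1{2\delta}+i\pi\Big)-\mathrm{Li}_2(\bar z).$$
Hence $B_3(H,Z)=-(3U+X+T+\Phi)/\bar z$.

For $a=Z$, the square bracket in (2.13) vanishes at $k_\perp=0$ and is needed to first order. The invariants $s_{1Z}$ and $s_{23}$ shift by $\mathrm{Re}\,k_\perp$, while $s_{13}$ and $s_{2Z}$ shift by $-\mathrm{Re}\,k_\perp$. The derivatives of $f$ show that the bracket equals $-4\chi\,\mathrm{Re}\,k_\perp/(z\bar z)$. Using (a) for $F(Z,H,3)$, we find $B_3(Z,H)=-(4X-2\chi-\chi e^{-2i\phi})/\bar z$.

Combining the two terms gives
$$\mathcal A_3=\frac1{2\bar z}\Big[3(U-X)+T+\Phi+2\chi+\chi e^{-2i\phi}\Big]. \tag{2.21}$$
The result for the gluon channel is therefore
$$\boxed{\begin{aligned}W_{gg}=\int_0^{1-\xi}dz\,\Big\{&2\bar z^2\big|6U-2\bar U-V+\bar V\big|^2\\&+\frac1{\bar z^2}\Big[\big|3(U-X)+T+2\chi-\mathrm{Li}_2(\bar z)+(L+i\pi)\ln z\big|^2+\chi^2+\frac{\pi^2}6\ln^2z\Big]\Big\}.\end{aligned}} \tag{2.22}$$

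**Quark channels.** In $qg\to ZHq$ we have $|\langle1\bar q\rangle|^2=\bar z/2$. Eq. (2.12) gives $|\mathcal A_2|=2\bar z|U|$ when leg 1 is outgoing, and $|\mathcal A_2|=|X-U|$ when it is incoming. Each case occurs twice. In $q\bar q\to ZHg$, the two terms of $\mathcal A_2$ follow from (a) and (b), and they do not interfere after averaging over $\phi$. Thus
$$W_{qg}=\int_0^{1-\xi}dz\,\Big\{16\bar z\,|U|^2+\frac4{\bar z}|X-U|^2\Big\}, \tag{2.23}$$
$$W_{q\bar q}=\int_0^{1-\xi}\frac{dz}{\bar z^2}\Big\{\big[(L+\ln2)\ln z-\mathrm{Li}_2(\bar z)\big]^2+\chi^2+\frac{\pi^2}6\ln^2z\Big\}. \tag{2.24}$$

**Size of the ratio.** The absorptive parts of (2.19) are elementary. The function $T$ is real, and
$$\mathrm{Im}\,U=-\pi\ln\frac{1+z}z,\qquad\mathrm{Im}\,V=2\pi\ln\frac{2-z}z,\qquad\mathrm{Im}\,X=-\pi\ln(1+z).$$
The two combinations inside the moduli in (2.22) then have imaginary parts $-4\pi\ln[(1-z^2)/z^2]$ and $4\pi\ln z$.

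Keeping only these parts gives a lower bound valid for every $L$. For $\xi\to0$,
$$\begin{aligned}W_{gg}&\ge32\pi^2\int_0^1dz\,\bar z^2\ln^2\frac{1-z^2}{z^2}+16\pi^2\int_0^1dz\,\frac{\ln^2z}{\bar z^2}\\&=\frac{256\pi^2}3\ln2\,(2\ln2-1)+\frac{208\pi^4}9\simeq2477 .\end{aligned} \tag{2.25}$$
The first integral reduces to derivatives of the beta function under $u=z^2$, and equals $\frac{16}3\ln^22-\frac83\ln2+\frac59\pi^2$. The second equals $\pi^2/3$. In the same way,
$$W_{qg}\ge\pi^2\big(32\ln^22-32\ln2+4\pi^2+8\zeta(3)\big)\simeq417 .$$

A cut with $\xi\le0.1$ lowers these two bounds by less than 18 and 1, respectively. For any such cut and sufficiently large $N$, we conclude that
$$\boxed{R_{gg}>96\,\alpha_s,\qquad R_{qg}>7\,\alpha_s .} \tag{2.26}$$
Moreover $R_{gg}$ is unbounded. For $\xi\to0$ its leading term is $\frac{\pi C_A}{12\kappa}\alpha_s\ln^2N$. This coefficient is small, so the constant term is the more important one at moderate $\ln N$.

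These formulae account for the three observations of [3].

- **Dominance.** A steep luminosity forces the Born process towards its zero at $90^\circ$. This costs a factor $1/N$, the same as the phase space for a hard $Z$–jet pair. What remains is $\alpha_s$ times a large number.
- **Insensitivity to the jet cut.** The integrals converge at $z=1$, because the soft-gluon pole multiplies a vanishing Born amplitude.
- **A soft $Z$.** The integrands of $W_{gg}$ and $W_{qg}$ grow as $\ln^4z$ at small $z$. The enhancement is logarithmic, and there is no eikonal pole in the $Z$ energy for $m_t\ll E_Z\ll p_T^H$.

For $\alpha_s\simeq0.1$, the bound (2.26) is about 10, which is the order of magnitude found at NLO. The comparison is only qualitative. Eq. (2.1) implies that the $H$ and $Z$ spectra coincide asymptotically, whereas their NLO $K$-factors at 1 TeV are about 20 and 5 [5]. Mass corrections are therefore still large at that scale.

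## 3 $Z\phi$ production in the 2HDM

In the CP-conserving 2HDM the $Z$ can be produced with $h^0$, $H^0$ or $A^0$ [3, 20]. We take $p_T$ above all scalar masses and keep only the top Yukawa couplings. The $s$-channel scalar exchanges have one Yukawa vertex on the loop and are again power suppressed. The coupling of $G^0$ to the top quark is the same as in the SM.

For $Zh^0$ and $ZH^0$, all the amplitudes of Section 2 are multiplied by $\cos\alpha/\sin\beta$ and $\sin\alpha/\sin\beta$, respectively. These factors cancel in (2.17). Eqs. (2.22)–(2.26) thus hold unchanged, for any mixing angles with non-zero top coupling.

For $ZA^0$ both bosons couple as pseudoscalars. The amplitude is $\cot\beta$ times the symmetric counterpart of (2.1), and the zero at $90^\circ$ is absent. For opposite gluon helicities the Born amplitude there is proportional to
$$2h(\tfrac12)=\ln2\,(\ln2-2\pi i)\ne0 .$$
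The denominator of (2.17) is therefore larger by a factor of order $N$.

In the numerator, the functions $B_n$ have the limits found above and contain at most one power of $\ln\delta$. The first term of (2.2) now contributes, but it depends only on the sum of the boson momenta and is regular as $\delta\to0$. At fixed $\xi$ we obtain
$$R_{ij}^{ZA^0}=O\!\left(\alpha_s\,\frac{\ln^2N}{N}\right). \tag{3.1}$$
In this limit hard jets dominate the spectrum of a CP-even boson, but are suppressed for a CP-odd one.

## 4 Conclusions

We have reduced the high-energy top loop for $ZH$ plus partons to a scalar loop in a self-dual field, and evaluated it as a sum of finite box functions. The result covers any number of positive-helicity gluons accompanied by one negative-helicity gluon or by a quark pair. It is complete for zero and one jet. With two or more jets, further amplitudes are needed that we have not derived.

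These amplitudes turn the numerical observation that the $2\to3$ process dominates at high $p_T^H$ into an explicit asymptotic formula. The ratio to the Born spectrum becomes independent of the masses. For steep luminosities it exceeds $96\,\alpha_s$ and grows as $\ln^2N$. Virtual QCD corrections cannot lift the Born zero that causes this. In the 2HDM the effect is the same for $Zh^0$ and $ZH^0$, and is absent for $ZA^0$.

All our checks are analytic. The finite-mass corrections, which govern how quickly the limit is approached, remain to be worked out.

## References

1. D. A. Dicus and C. Kao, Phys. Rev. D 38 (1988) 1008; B. A. Kniehl, Phys. Rev. D 42 (1990) 2253.
2. C. Englert, M. McCullough and M. Spannowsky, arXiv:1310.4828.
3. B. Hespel, F. Maltoni and E. Vryonidou, arXiv:1503.01656.
4. G. Wang, X. Xu, Y. Xu and L. L. Yang, arXiv:2107.08206.
5. L. Chen et al., arXiv:2204.05225.
6. G. Degrassi, R. Gröber, M. Vitti and X. Zhao, arXiv:2205.02769; B. Campillo Aveleira et al., arXiv:2508.09905.
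7. J. Davies, K. Schönwald, M. Steinhauser and D. Stremmer, arXiv:2603.15762.
8. P. Banerjee, C. Dey, N. Koirala, M. C. Kumar and V. Pandey, arXiv:2605.24131.
9. M. Rubin, G. P. Salam and S. Sapeta, arXiv:1006.2144.
10. J. M. Campbell, G. De Laurentis and R. K. Ellis, arXiv:2408.12686.
11. M. S. Chanowitz and M. K. Gaillard, Nucl. Phys. B 261 (1985) 379.
12. S. Jaskiewicz, S. Jones, R. Szafron and Y. Ulrich, arXiv:2501.00587. The amplitude quoted there is from J. Davies, G. Mishima, M. Steinhauser and D. Wellmann, arXiv:1811.05489.
13. L. S. Brown, R. D. Carlitz, D. B. Creamer and C. Lee, Phys. Rev. D 17 (1978) 1583; A. G. Morgan, hep-ph/9502230.
14. F. A. Berends and W. T. Giele, Nucl. Phys. B 306 (1988) 759; G. Mahlon, hep-ph/9312276; D. Cangemi, hep-th/9605208.
15. Z. Bern, L. J. Dixon, D. C. Dunbar and D. A. Kosower, hep-ph/9409265.
16. D. Forde, arXiv:0704.1835; N. Arkani-Hamed, F. Cachazo and J. Kaplan, arXiv:0808.1446.
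17. S. Badger, N. E. J. Bjerrum-Bohr and P. Vanhove, arXiv:0811.3405.
18. R. Britto, F. Cachazo and B. Feng, hep-th/0412103.
19. F. M. Renard, arXiv:1702.08853.
20. R. V. Harlander, S. Liebler and T. Zirke, arXiv:1307.8122.
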